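\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Unbounded cells and strong mixing\\ of max-stable random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dombry and Kabluchko related the cells of a stationary max-stable field to its ergodic
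decompositions, and conjectured that strong $\beta$-mixing forces the cells to be bounded.
We sharpen their description: a cell is either bounded, or of infinite volume and density
zero, or of positive density. We then give a necessary and sufficient condition for strong
$\beta$-mixing and disprove the conjecture, in every dimension, with Brown--Resnick fields.
Even absolute regularity between the whole past and the whole future does not bound the
cells. A rate of mixing does: the cells are bounded if the $\alpha$-mixing coefficients
between half-spaces satisfy $\sum_r\alpha(r)/r<\infty$, and this condition is optimal.
\end{abstract}

\section{Introduction}

A max-stable random field can be pictured as the upper envelope of infinitely many storms.
Throughout, $\eta$ is a stationary max-stable field on $\cX=\bbZ^d$ or $\bbR^d$ with
continuous paths and margins $\bbP[\eta(x)\le z]=e^{-1/z}$. By de Haan's theorem
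\cite{dH84}, we may write
\begin{equation}\label{eq:dH}
\eta(x)=\bigvee_{i\ge1}U_iY_i(x),\qquad x\in\cX,
\end{equation}
where $\{U_i\}$ is a Poisson process with intensity $u^{-2}\dd u$ and the $Y_i$ are
independent copies of a non-negative process $Y$, independent of $\{U_i\}$. The
\emph{storms} $U_iY_i$ form a Poisson process $\Phi$ on the space $\cF_0$ of non-zero,
non-negative continuous functions. Its intensity $\mu$ is shift-invariant and satisfies
$\mu(cA)=\mu(A)/c$. For compact $S$, the extremal coefficient
$\theta(S)=\mu(\max_Sf>1)$ is finite and $\bbP[\max_S\eta\le z]=e^{-\theta(S)/z}$.

For each $x$, almost surely exactly one storm $\phi_x$ attains the maximum at $x$. The
\emph{cell} of $x$ is
\[
C(x)=\{y\in\cX;\ \phi_x(y)=\eta(y)\}.
\]
Let $\lambda$ be the counting or Lebesgue measure on $\cX$ and let $B_r=[-r,r]^d\cap\cX$.
The \emph{density} $\delta(C)$ of a set $C$ is the limit of
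$\lambda(C\cap B_r)/\lambda(B_r)$, if it exists, and $\delta^-(C)$ is the lower limit.
Denote by $\cF_D$ the cone of functions tending to $0$ at infinity and by $\cF_C$ its
complement. Denote by $\cF_P\subset\cF_C$ the cone of functions whose averages over $B_r$
have a positive limit. These cones describe the dissipative, conservative and positive
parts of $\eta$; see \cite{DK17}. Put
\[
p_C=\mu(f\in\cF_C,\ f(0)>1)=\bbP[\phi_0\in\cF_C].
\]
The field is \emph{purely dissipative} if $p_C=0$ and \emph{purely conservative} if $p_C=1$.

The cells were introduced by Dombry and Kabluchko \cite{DK}. Their main results
\cite[Theorems 19 and 21]{DK} state that, almost surely,
\begin{gather}
C(x)\text{ is bounded if and only if }\phi_x\in\cF_D,\label{eq:DK1}\\
\delta(C(x))>0\text{ on }\{\phi_x\in\cF_P\},\qquad
\delta^-(C(x))=0\text{ on }\{\phi_x\notin\cF_P\}.\label{eq:DK2}
\end{gather}
They also connect cells with mixing. Write $\cL$ for the law,
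$\|P-Q\|=\sup_A|P(A)-Q(A)|$, and
\[
\beta(X,Z)=\|\cL(X,Z)-\cL(X)\otimes\cL(Z)\|.
\]
Let $f^r$ be the restriction of $f$ to $\{x;\ \|x\|_\infty\ge r\}$. The field is
\emph{strongly $\beta$-mixing} if
\[
\beta_r(S):=\beta(\eta|_S,\eta^r)\longrightarrow0\quad\text{as }r\to\infty,
\text{ for every compact }S.
\]
Almost surely bounded cells imply strong $\beta$-mixing \cite[Proposition 14]{DK}, and
\cite[Conjecture 15]{DK} asserts the converse. Equivalently, it asserts that strongly
$\beta$-mixing fields are purely dissipative. To our knowledge this has remained open. The
closest result is due to Dombry and Eyi-Minko \cite[Theorem 3.1]{DEM}: if one observes the
extremal storms themselves on two sets, then the $\beta$-coefficient is comparable to the
probability that some storm is extremal on both. The conjecture asks whether this lower
bound survives when only the values of $\eta$ are observed.

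We show that it does not, and we determine what is true instead. Section~2 sharpens
\eqref{eq:DK1} and \eqref{eq:DK2}, characterizes strong $\beta$-mixing, and gives the
Brown--Resnick counterexamples. Section~3 deals with mixing between half-spaces, where both
sets are infinite. There we disprove the conjecture for classical absolute regularity, and
we find the optimal rate of $\alpha$-mixing under which the cells must be bounded.
Sections~4 and~5 contain the proofs.

\section{Size of the cells and strong $\beta$-mixing}

\subsection{Volume and density of cells}

Statements \eqref{eq:DK1} and \eqref{eq:DK2} leave room for unbounded cells of finite volume
and for cells without a density. Neither occurs.

\begin{theorem}\label{thm:cells}
Let $x\in\cX$. Almost surely, $\delta(C(x))$ exists and the following holds:
\begin{itemize}
\item[i)] if $\phi_x\in\cF_D$, then $C(x)$ is bounded;
\item[ii)] if $\phi_x\in\cF_C\setminus\cF_P$, then $\lambda(C(x))=\infty$ and $\delta(C(x))=0$;
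\item[iii)] if $\phi_x\in\cF_P$, then $\delta(C(x))>0$.
\end{itemize}
\end{theorem}

Parts i) and iii) are from \cite{DK}. The existence of the density and part ii) are the
additions.

\subsection{A criterion for strong $\beta$-mixing}

Fix a non-empty compact set $S$. Let $\psi_S$ be a single storm with law
$\mu(\,\cdot\mid\max_Sf>1)$, independent of $\eta$. This is the Pareto process of
\cite{FdH}. With $\bar f=(f\vee1)|_S$, set
\[
b_r(S)=\big\|\cL\big(\bar\psi_S,(\eta\vee\psi_S)^r\big)
-\cL(\bar\psi_S)\otimes\cL(\eta^r)\big\|.
\]
Thus $b_r(S)$ measures how well an observer who knows $\bar\psi_S$ can tell, from the field
far away, that this storm has been added.

\begin{theorem}\label{thm:crit}
The field $\eta$ is strongly $\beta$-mixing if and only if $b_r(S)\to0$ for every non-empty
compact set $S$.
\end{theorem}

A storm can escape detection by dying out. It can also escape by forgetting its origin, so
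that it becomes indistinguishable from the other storms. The second mechanism gives a
condition on $\mu$ alone.

\begin{corollary}\label{cor:storm}
If $\beta(\psi_S|_S,\psi_S^r)\to0$ for every non-empty compact set $S$, then $\eta$ is
strongly $\beta$-mixing.
\end{corollary}

For storms that cannot forget, the conjecture is true.

\begin{proposition}\label{prop:entire}
Let $\cX=\bbR^d$ and suppose that the paths of $Y$ are restrictions of entire functions. Then
$\beta_r(B_1)\ge p_C$ for all $r$. Hence $\eta$ is strongly $\beta$-mixing if and only if it
is purely dissipative.
\end{proposition}

\subsection{Brown--Resnick counterexamples}

Let $W=W_0+W_1$ be the sum of two independent centered continuous Gaussian fields on $\cX$.
The field $W_0$ is stationary with covariance $\sigma^2\prod_{i=1}^d(1-|x_i|)_+^2$, where
$\sigma>0$. On $\bbZ^d$ it is i.i.d.\ noise. The field $W_1$ has stationary increments,
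$W_1(0)=0$, and variogram
\[
\gamma_1(x)=\Var W_1(x)=\int_{[-\pi,\pi]^d}|e^{i\langle t,x\rangle}-1|^2g_1(t)\,\dd t,
\]
where $g_1\ge0$ is even and $\int|t|^2g_1(t)\,\dd t<\infty$. Taking
$Y=\exp(W-\frac12\Var W)$ in \eqref{eq:dH} gives a stationary Brown--Resnick field $\eta$. Its
law depends only on the variogram $\gamma$ of $W$, and
$\theta(\{0,x\})=2\bbP[\mathcal N\le\frac12\sqrt{\gamma(x)}]$ with $\mathcal N$ standard
normal \cite{KSdH}.

\begin{theorem}\label{thm:BR}
This field is strongly $\beta$-mixing if and only if $\int g_1=\infty$. It is purely
conservative if $\limsup_{x\to\infty}\gamma_1(x)/\log|x|<2d$.
\end{theorem}

\begin{example}
Take $g_1(t)=c|t|^{-d}1_{\{|t|\le1\}}$. Then $\int g_1=\infty$ and
\[
\gamma_1(x)\le\int\min(4,|t|^2|x|^2)g_1(t)\,\dd t\le4cs_d\log|x|+O(1),
\]
where $s_d$ is the area of the unit sphere. For $c<d/(2s_d)$, the field is strongly
$\beta$-mixing and $C(0)$ has infinite volume almost surely. \emph{Conjecture 15 of \cite{DK}
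is therefore false on $\bbZ^d$ and on $\bbR^d$, for every $d\ge1$.}

On $\bbR^d$, removing $W_0$ changes the variogram by at most $2\sigma^2$ and makes $Y$ entire.
The field stays purely conservative, but now $\beta_r(B_1)=1$ for all $r$, by
Proposition~\ref{prop:entire}.
\end{example}

\begin{example}
A small multiple of the Gaussian free field on $\bbZ^2$ also gives a counterexample. Its
spectral density $c(2-\cos t_1-\cos t_2)^{-1}$ is bounded below and not integrable, and its
variogram is of order $c\log|x|$.
\end{example}

\begin{example}
Let $g_1$ be the sum of the uniform probability densities on the balls $\{|t|\le1/L_j\}$, with
$L_j\ge2^j$. Then $\int g_1=\infty$ and $\gamma_1(x)\le\sum_j\min(4,|x|^2/L_j^2)$, which grows
as slowly as we please. Recall from \cite[Remark 4]{DK} that
$\bbP[x\in C(0)]\ge1-\frac12\theta(\{0,x\})$. So under strong $\beta$-mixing,
$\bbP[x\in C(0)]$ can tend to $0$ arbitrarily slowly.
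\end{example}

\section{Mixing between half-spaces}

\subsection{Absolute regularity}

One might blame these counterexamples on the compactness of $S$. For time series, the
classical requirement is \emph{absolute regularity}:
\[
\beta\big(\eta|_{(-\infty,0]},\eta|_{[r,\infty)}\big)\longrightarrow0\quad\text{as }r\to\infty.
\]
This does not rescue the conjecture.

\begin{theorem}\label{thm:AR}
There is a purely conservative max-stable sequence on $\bbZ$ that is both absolutely regular
and strongly $\beta$-mixing. Almost surely all its cells are infinite.
\end{theorem}

The storms in this example live on a null-recurrent renewal set and carry i.i.d.\ noise.
Null-recurrent chains were used to build stable processes by Rosi\'nski and Samorodnitsky
\cite{RS}. The idea that noise can hide an infinite renewal set, under a square-summability
condition, goes back to Harris and Keane \cite{HK}.

\subsection{The optimal rate}

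For an integer $r\ge1$, let $\alpha(r)$ be the supremum of
$|\bbP[E\cap E']-\bbP[E]\bbP[E']|$ over $1\le i\le d$ and over events $E$ and $E'$ determined
by $\eta$ on $\{x_i\le0\}$ and on $\{x_i\ge r\}$, respectively.

\begin{theorem}\label{thm:rate}
Let $\cX=\bbZ^d$ or $\bbR^d$.
\begin{itemize}
\item[i)] If $\sum_r\alpha(r)/r<\infty$, then $\eta$ is purely dissipative, so $C(0)$ is
almost surely bounded.
\item[ii)] Let $\omega>0$ be non-increasing with $\sum_r\omega(r)/r=\infty$. There are a purely
conservative field on $\cX$ and constants $c,C>0$ such that
$\alpha(r)\le\omega(r)+Ce^{-cr^{1/4}}$ for all $r\ge1$.
\end{itemize}
\end{theorem}

For instance, the bound $\alpha(r)=O\big((\log r)^{-1}(\log\log r)^{-a}\big)$ forces bounded
cells if and only if $a>1$. The series in i) has the same form as Ibragimov's condition for
$\rho$-mixing sequences \cite{I75}.

\begin{remark}
Since $\beta$-coefficients dominate $\alpha$-coefficients, i) also gives a sufficient rate of
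absolute regularity. We do not know the optimal rate for the $\beta$-coefficients.
\end{remark}

\section{Proofs related to Section 2}

We use the following facts without further comment. Applying the same Markov kernel to two
laws does not increase their distance. Replacing one argument of $\beta$ by a variable that
differs from it with probability $\eps$ changes $\beta$ by at most $2\eps$. If $\cL(X,Z)$ is
within $\eps$ of $\cL(X)\otimes Q$ for some law $Q$, then $\beta(X,Z)\le2\eps$. For the Mecke
formula, see \cite[Chapter 4]{LP}.

\subsection{Proof of Theorem~\ref{thm:cells}}

Let $\nu=\mu\otimes\cL(\eta)$. This $\sigma$-finite measure on pairs $(f,g)$ is invariant
under the shifts $T_y(f,g)=(f(\cdot+y),g(\cdot+y))$. The next lemma is a mass transport
argument.

\begin{lemma}\label{lem:mt}
Let $\Gamma$ be $\cX$ or $\bbZ^d$, with its Lebesgue or counting measure $\dd y$. Let $\chi$
be a measurable $\{0,1\}$-valued function of $(f,g)$ and $V=\int_\Gamma\chi\circ T_y\,\dd y$.
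Then $f\in\cF_D$ holds $\nu$-a.e.\ on $\{\chi=1,\ 0<V<\infty\}$.
\end{lemma}

\begin{proof}
The function $V$ and the set $E=\{0<V<\infty\}$ are $\Gamma$-invariant. Let $\chi_\eps$ be the
indicator of $\{\max_{B_1}f>\eps\}$. By invariance and Fubini's theorem,
\[
\int_E\frac{\chi}{V}\Big(\int_\Gamma\chi_\eps\circ T_y\,\dd y\Big)\dd\nu
=\int_E\frac{\chi_\eps}{V}\Big(\int_\Gamma\chi\circ T_{-y}\,\dd y\Big)\dd\nu
\le\frac{\theta(B_1)}{\eps}.
\]
So $\int_\Gamma\chi_\eps\circ T_y\,\dd y<\infty$ a.e.\ on $E\cap\{\chi=1\}$. If $f(x)>\eps$,
the integrand equals $1$ on $\Gamma\cap(x+B_1)$, which has measure at least $1$. Hence
$\{f>\eps\}$ is bounded. Now let $\eps\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
We may take $x=0$. By the Mecke formula, the pair formed by $\phi_0$ and the maximum of all
other storms has law $1_{\{f(0)>g(0)\}}\nu$. Let $\chi=1_{\{f(0)\ge g(0)\}}$, so that
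$\int\chi\,\dd\nu=1$. In terms of this pair, $C(0)=\{y;\ \chi\circ T_y=1\}$.

By continuity $\lambda(C(0))>0$. Lemma~\ref{lem:mt} with $\Gamma=\cX$ then gives
$\lambda(C(0))=\infty$ almost surely on $\{\phi_0\in\cF_C\}$.

For a measure-preserving action of $\bbZ^d$ on a $\sigma$-finite space, the averages of a
bounded integrable function over the cubes $[-n,n]^d$ converge almost everywhere. This is the
multiparameter ergodic theorem; see \cite[Chapter 6]{Kr}. Apply it to $\chi$ if $\cX=\bbZ^d$,
and to $\int_{[0,1)^d}\chi\circ T_y\,\dd y$ if $\cX=\bbR^d$. Boundary terms are negligible
because $\chi\le1$. Thus $\delta(C(0))$ exists almost surely. The remaining assertions follow
from \eqref{eq:DK1} and \eqref{eq:DK2}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:crit}, Corollary~\ref{cor:storm} and
Proposition~\ref{prop:entire}}

A random function $Z$ has \emph{trivial tail} if every event in $\bigcap_r\sigma(Z^r)$ has
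probability $0$ or $1$.

\begin{lemma}\label{lem:tail}
Let $Z$ have trivial tail, let $\tilde Z$ be another random function, and let $X$ be a random
element. Suppose that, for some $r_0$ and some probability $Q$, the singular part of
$\cL(X,\tilde Z^{r_0})$ with respect to $Q\otimes\cL(Z^{r_0})$ has mass at most $\eps$. Then
\[
\limsup_{r\to\infty}\|\cL(X,\tilde Z^r)-\cL(X)\otimes\cL(Z^r)\|\le\eps.
\]
\end{lemma}

\begin{proof}
Let $D$ be the density of the absolutely continuous part. For $r\ge r_0$, the image of this
part has density $\bbE[D(x,Z^{r_0})\mid Z^r]$ with respect to $Q\otimes\cL(Z^r)$. By reverse
martingale convergence and dominated convergence in $x$, this density tends in $L^1$ to
$D_\infty(x)=\bbE D(x,Z^{r_0})$. Now $\cL(X,\tilde Z^r)$ exceeds this image by a positive
measure of mass at most $\eps$, and $\cL(X)$ exceeds $D_\infty Q$ by a positive measure of the
same mass. The claim follows.
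\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $S$ and write $\psi=\psi_S$, $b_r=b_r(S)$ and $\theta=\theta(S)$. Separating the storms
that exceed $1$ on $S$ gives
\begin{equation}\label{eq:split}
\eta=\eta_\circ\vee\psi_1\vee\dots\vee\psi_N,\qquad
\bar\eta=1\vee\bar\psi_1\vee\dots\vee\bar\psi_N.
\end{equation}
Here $\eta_\circ$ is the maximum of the remaining storms, $N$ is Poisson with mean $\theta$,
the $\psi_i$ are copies of $\psi$, and all of these are independent.

\medskip\noindent\emph{Necessity.}
Suppose that $\eta$ is strongly $\beta$-mixing. A tail event is independent of $\eta$ on every
compact set, so $\eta$ has trivial tail. The law of $(\bar\psi,\eta_\circ\vee\psi)$ is that of
$(\bar\eta,\eta)$ given $N=1$. Hence Lemma~\ref{lem:tail} applies for every $r_0$, with
$Z=\eta$, $Q=\cL(\bar\eta)$ and $\eps=\beta_{r_0}(S)/\bbP[N=1]$. Letting $r_0\to\infty$, we get
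\[
\|\cL(\bar\psi,(\eta_\circ\vee\psi)^r)-\cL(\bar\psi)\otimes\cL(\eta^r)\|\to0.
\]
Moreover, $\cL(\eta_\circ)$ is the law of $\eta$ given $\max_S\eta\le1$. Thus
$\|\cL(\eta_\circ^r)-\cL(\eta^r)\|\le e^\theta\beta_r(S)\to0$. We may therefore replace
$\eta_\circ$ by $\eta$ in the display, which gives $b_r\to0$.

\medskip\noindent\emph{Sufficiency.}
Let $\eta'$ be an independent copy of $\eta$. Adding one storm at a time gives
\begin{equation}\label{eq:kstorms}
\big\|\cL\big(\bar\psi_1,\dots,\bar\psi_k,(\eta'\vee\psi_1\vee\dots\vee\psi_k)^r\big)
-\cL(\bar\psi)^{\otimes k}\otimes\cL(\eta^r)\big\|\le kb_r.
\end{equation}
Let $\mathsf A$ be the Markov operator that takes the maximum with an independent copy of
$\psi^r$. It is bounded on finite signed measures. Put $P=\cL(\eta^r)$ and
$P_\circ=\cL(\eta_\circ^r)$. By \eqref{eq:split}, $P=e^{\theta(\mathsf A-1)}P_\circ$.
Inverting this identity and using \eqref{eq:kstorms},
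\[
\|P_\circ-P\|=\Big\|e^\theta\sum_{k\ge0}\frac{(-\theta)^k}{k!}(\mathsf A^kP-P)\Big\|
\le\theta e^{2\theta}b_r.
\]
In \eqref{eq:split}, first replace $\eta_\circ$ by $\eta'$, and then apply \eqref{eq:kstorms}
given $N$. This yields
\begin{equation}\label{eq:trunc}
\beta(\bar\eta,\eta^r)\le\theta(e^{2\theta}+1)b_r.
\end{equation}

It remains to remove the truncation. For an integer $n\ge2$, the field $n\eta$ has intensity
$n\mu$, so it has the same Pareto process $\psi$. It is distributed as the maximum of $\eta$
and an independent field, so its coefficient $b_r$ is at most that of $\eta$. The proof of
\eqref{eq:trunc} did not use the normalization of the margins. Applied to $n\eta$, it gives
$\beta((\eta\vee n^{-1})|_S,\eta^r)\to0$. Therefore
\[
\limsup_{r\to\infty}\beta_r(S)\le2\bbP[\min_S\eta<1/n].
\]
This tends to $0$ as $n\to\infty$, because $\min_S\eta>0$ almost surely
\cite[Theorem 2.2]{DEM}.
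\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:storm}]
Let $\psi=\psi_S$ and $0<\eps<1$. By homogeneity, $\eps\psi$ has law
$\mu(\,\cdot\mid\max_Sf>\eps)$. The event $\{\max_S\eps\psi>1\}$ has probability $\eps$ and is
determined by $\psi|_S$. Given this event, $\eps\psi$ has the law of $\psi$. Hence
\[
\|\cL(\psi|_S,\psi^r)-\cL(\psi|_S)\otimes\cL(\eps\psi^r)\|
\le\eps^{-1}\beta(\psi|_S,\psi^r)\to0,
\]
and so $\limsup_rb_r(S)\le\|\cL(\eta\vee\eps\psi)-\cL(\eta)\|$. But $\Phi$ already contains a
Poisson number $N$ of independent copies of $\eps\psi$, with $\bbE N=\theta(S)/\eps\ge1/\eps$.
The last distance is thus at most
\[
\|\cL(N+1)-\cL(N)\|=\tfrac12\bbE\big|N/\bbE N-1\big|\le\tfrac12\sqrt\eps.
\]
Let $\eps\to0$ and apply Theorem~\ref{thm:crit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entire}]
Almost surely $\eta=\phi_0$ near the origin. Summing the Taylor series at $0$ gives a
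measurable map $F$ with $\phi_0=F(\eta|_{B_1})$. Consider the set of pairs $(f,g)$ such that
$F(f)=g$ on a subset of $\{\|x\|_\infty\ge r\}$ of positive measure. By
Theorem~\ref{thm:cells}, it has probability at least $p_C$ under $\cL(\eta|_{B_1},\eta^r)$.
Under the product of the marginals it has probability $0$, by Fubini's theorem and because
$\eta(x)$ has no atoms. This proves the inequality. The equivalence follows from
\eqref{eq:DK1} and \cite[Proposition 14]{DK}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BR}}

\begin{proof}
If $\int g_1<\infty$, then $\gamma$ is bounded and $\theta(\{0,x\})$ stays away from $2$. So
$\eta$ is not strongly $\beta$-mixing.

Assume now that $\int g_1=\infty$. The spectral density $g_0$ of $W_0$ is constant on
$[-\pi,\pi]^d$ if $\cX=\bbZ^d$. If $\cX=\bbR^d$, it is
\[
g_0(t)=\sigma^2\prod_{i=1}^d\frac{2(t_i-\sin t_i)}{\pi t_i^3}
\ge c\prod_{i=1}^d(1+t_i^2)^{-1}.
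\]
Call $\zeta$ a test function if it has compact support and, when $\cX=\bbR^d$, is smooth. Its
Fourier transform satisfies
\begin{equation}\label{eq:CM}
\int|\hat\zeta|^2/g_0<\infty,
\end{equation}
so $\zeta$ belongs to the Cameron--Martin space of $W_0$. Let $G=v+W$, where $v$ is standard
normal and independent of $(W_0,W_1)$. The measure $u^{-2}\dd u$ is equivalent to the law of
$e^v$. Hence $\mu$ is equivalent to the law of $\exp(G-\frac12\Var W)$.

\medskip\noindent\emph{Step 1: $G$ has trivial tail.}
Let $H_r$ be the closed linear span of the variables $G(x)$, $\|x\|_\infty\ge r$. With
$e_x(t)=e^{i\langle t,x\rangle}$, the map $G(x)\mapsto(1,e_x,e_x-1)$ extends to an isometry
into $\mathbb C\oplus L^2(g_0)\oplus L^2(g_1)$. Every triple $(a,z_0,z_1)$ in its range
satisfies $z_1=z_0-a$ almost everywhere on $\{g_1>0\}$, since this relation passes to limits.

Take such a triple representing an element of $\bigcap_rH_r$. By \eqref{eq:CM}, the functional
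$z\mapsto\int z\hat\zeta$ is continuous on $L^2(g_0)$. It vanishes at $e_x$ when $\zeta(x)=0$.
Therefore $\int z_0\hat\zeta=0$ for every test function $\zeta$. As $z_0$ is a tempered
distribution, $z_0=0$. Then the constant $z_1=-a$ lies in $L^2(g_1)$, which forces $a=0$. Thus
$\bigcap_rH_r=\{0\}$.

For $\xi$ in the Gaussian space of $G$, the projections $\xi_r$ on $H_r$ therefore tend to
$0$. Consequently
\[
\bbE[e^{\xi-\frac12\Var\xi}\mid G^r]=e^{\xi_r-\frac12\Var\xi_r}\to1.
\]
These exponentials span a dense subspace of $L^2(\sigma(G))$, so the tail is trivial.

\medskip\noindent\emph{Step 2: absolute continuity.}
Let $S\subset B_{r_0-1}$ be compact. Then $W_0|_S$ is independent of $(v,W_1,W_0^{r_0})$, and
this triple determines $G^{r_0}$. On $\bbR^d$ the paths of $W_1$ are entire, because $g_1$ has
compact support. So in both cases $v+W_1$ agrees on $S$ with a test function. The
Cameron--Martin theorem, applied given the triple, shows that
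\[
\cL(G|_S,G^{r_0})\ll\cL(W_0|_S)\otimes\cL(G^{r_0}).
\]
The law of $\tilde G=\log\psi_S+\frac12\Var W$ is absolutely continuous with respect to that
of $G$. Lemma~\ref{lem:tail} thus applies to $X=\tilde G|_S$, $\tilde Z=\tilde G$ and $Z=G$,
with $\eps=0$. It gives $\beta(\psi_S|_S,\psi_S^r)\to0$. By Corollary~\ref{cor:storm}, $\eta$
is strongly $\beta$-mixing.

\medskip\noindent\emph{Step 3: conservativity.}
Suppose that $\gamma_1(x)\le\kappa\log|x|$ for large $x$, with $\kappa<2d$. The average
$\bar W_n$ of $W$ over $B_n$ is centered with variance $O(\log n)$. By Jensen's inequality,
\[
\log\int_{B_n}Y\,\dd\lambda\ge(d-\kappa/2)\log n+\bar W_n-O(1),
\]
and the right-hand side tends to infinity in probability. Hence $\int Y\,\dd\lambda=\infty$
almost surely. By \cite[Proposition 10]{DK17}, this event coincides with $\{Y\in\cF_C\}$ up to
a null set. This step applies equally when $W_0$ is removed.
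\end{proof}

\section{Proofs related to Section 3}

Below, $c$ and $C$ denote positive constants whose values may change.

\subsection{Two images of a Poisson process}

Let $\Psi$ be a Poisson process with $\sigma$-finite intensity $M$. Let $a$ and $b$ be
measurable maps, each defined on a measurable subset, whose image measures $M_a$ and $M_b$ are
$\sigma$-finite. Define a contraction $K:L^2(M_b)\to L^2(M_a)$ by
\[
\langle F,KG\rangle=\int F(a)G(b)\,\dd M,
\]
where the integral is over the common domain. We write $I(\cdot\,;\cdot)$ for mutual
information.

The next lemma rests on the second quantization formula for Poisson processes, which is due to
Surgailis \cite{Su}. For maximal correlations of L\'evy processes, see Chang and Chen
\cite{CC}. The Hilbert--Schmidt norm plays a similar role for Gaussian processes
\cite[Chapter IV]{IR}.

\begin{lemma}\label{lem:fock}
The maximal correlation between the point processes $a(\Psi)$ and $b(\Psi)$ is at most
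$\|K\|$. If $K$ has a kernel $k\in L^2(M_a\otimes M_b)$ with $\|k\|_2^2\le1/2$, then
$I(a(\Psi);b(\Psi))\le2\|k\|_2^2$.
\end{lemma}

\begin{proof}
For bounded $F$ supported on a set of finite measure, put
\[
e_a(F)=e^{-\int F\,\dd M_a}\prod_{z\in a(\Psi)}(1+F(z)),
\]
and define $e_b(G)$ likewise. The generating functional of $\Psi$ gives
\[
\bbE[e_a(F)e_a(F')]=e^{\langle F,F'\rangle},\qquad
\bbE[e_a(F)e_b(G)]=e^{\langle F,KG\rangle}.
\]
The map $e_a(F)\mapsto\bigoplus_nF^{\otimes n}/\sqrt{n!}$ extends to a unitary map from
$L^2(\sigma(a(\Psi)))$ onto the symmetric Fock space \cite[Chapter 18]{LP}, and the same holds
for $b$. By the second identity, conditional expectation from one space to the other becomes
$\bigoplus_{n\ge0}K^{\otimes n}$, restricted to symmetric tensors. The term $n=0$ corresponds
to the constants, which proves the first claim.

In the second case, this operator has squared Hilbert--Schmidt norm at most
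$\sum_n\|k\|_2^{2n}$. Its kernel $D$ is then the density of the joint law with respect to the
product of the marginals. By Jensen's inequality,
\[
I(a(\Psi);b(\Psi))=\int D\log D\le\log\int D^2\le-\log(1-\|k\|_2^2)\le2\|k\|_2^2.\qedhere
\]
\end{proof}

\subsection{Renewal storms}\label{sec:renewal}

Let $(\eps_n)_{n\ge1}$ be non-increasing, with $0<\eps_n\le1/4$ and $\sum_n\eps_n/n=\infty$.
Let $\tau\ge1$ be an integer variable with hazard rate $h(n)=\eps_n/n$, that is,
\[
q(n):=\bbP[\tau\ge n]=\prod_{j<n}(1-h(j)),\qquad\bbP[\tau=n]=h(n)q(n).
\]
Then $\tau<\infty$ almost surely and $q(n)\ge cn^{-1/4}$.

Let $\kappa$ be the stationary renewal measure on sets $R\subset\bbZ$. It gives weight
$\bbP[\tau=i+j]$ to the event that $-i\le0<j$ are consecutive points of $R$, and $R$ continues
in both directions with independent steps distributed as $\tau$. This measure is
$\sigma$-finite and invariant under shifts and reflection. Its restriction to $\{s\in R\}$ is
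the law of the two-sided renewal process through $s$.

Let $\Psi$ be the Poisson process of triples $(u,R,\xi)$ with intensity
\[
M=2u^{-2}\dd u\otimes\kappa\otimes\cL(\xi),
\]
where $\xi=(\xi_n)_{n\in\bbZ}$ is i.i.d.\ uniform on $(0,1)$. To each triple attach the storm
$f(n)=u\xi_n1_R(n)$. The image $\mu$ of $M$ is shift-invariant and homogeneous, and
$\mu(f(0)>z)=1/z$. So the maximum $\eta$ of these storms is a stationary max-stable sequence
with standard margins. It is purely conservative, because $\limsup f=u$ almost everywhere.

\subsection{Proof of Theorem~\ref{thm:AR}}

The infinite past of a storm reveals its amplitude $u$, and so does its infinite future. We
therefore cut the future of each storm into finite pieces and discard the information about
which pieces belong together.

\begin{proof}
Use the sequence of Section~\ref{sec:renewal} with
\[
\eps_n=\frac1{4\log(n+16)\,\ell(n)},\qquad\ell(n)=\log\log(n+16)\ge1.
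\]
Then $\sum_{j<n}h(j)=\frac14\log\ell(n)+O(1)$, so $q(n)\ge c\,\ell(n)^{-1/4}$. By
Theorem~\ref{thm:cells}, all cells are infinite almost surely.

\medskip\noindent\emph{Step 1: runs.}
Call $t\ge1$ a \emph{start} if $t\in R$ and the preceding point of $R$ is at most $t/2$. This
event has measure $w_t=q(\lceil t/2\rceil)\le1$. The \emph{run} of a start $t$ consists of $t$
and the following points of $R$ that precede the next start. The runs partition
$R\cap[1,\infty)$.

Given that $t$ is a start, its run $Q_t$ is independent of what lies before $t$. It ends at
the first point $s$ from which the next step is at least $s$. Its $j$-th point is thus at most
$2^{j-1}t$. Put $m_t=|Q_t|$. Since $\ell(2^jt)\le(1+j)\ell(t)$, we have for $j\ge1$
\[
\bbP[m_t>j]\le(1-q(2^jt))^j\le\exp\big(-cj^{3/4}\ell(t)^{-1/4}\big).
\]
Summing over $j$ gives
\begin{equation}\label{eq:mt}
\bbE m_t\le C\ell(t)^{1/3}.
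\end{equation}

The \emph{height} $H$ of a run is the maximum of $f$ on it. Define
$b_t(u,R,\xi)=(Q_t,f|_{Q_t})$ when $t$ is a start and $1/t<H\le t^2$. Otherwise $b_t$ is
undefined. Let $X_t=b_t(\Psi)$. Note that $X_t$ does not record $u$.

Let $s$ be the last point of $R$ before the first start in $[t,\infty)$, and put
\[
a_t(u,R,\xi)=(u,s,f|_{(-\infty,s]}).
\]
Its image measure is $\sigma$-finite. The process $a_t(\Psi)$ determines $X_1,\dots,X_{t-1}$
and the restrictions of all storms to $(-\infty,t)$.

\medskip\noindent\emph{Step 2: the kernel between $a_t$ and $b_t$.}
If $s>t/2$, then $t$ is not a start. A value $s\le t/2$ occurs exactly when $s\in R$ and the
next point is at least $t$. This has $\kappa$-measure $q(t-s)$, and given $a_t$ the point $t$
is then a start with probability $h(t-s)$.

Given $u$ and a run with $m$ points, the values of $f$ on the run have Lebesgue density
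$u^{-m}1_{\{H<u\}}$. Integration against $2u^{-2}\dd u$ turns this into
$\frac2{m+1}H^{-m-1}$. Hence the operator of Lemma~\ref{lem:fock} has kernel
\[
k_t=\frac{h(t-s)}{w_t}\,\frac{m+1}2\,\frac{H^{m+1}}{u^m}\,1_{\{H<u,\ s\le t/2\}}.
\]
Lebesgue measure on $(0,\infty)^m$ induces the measure $mH^{m-1}\dd H$ on heights. Moreover,
\[
\int_H^\infty\Big(\frac{m+1}2\frac{H^{m+1}}{u^m}\Big)^2\frac{2\,\dd u}{u^2}
\cdot\frac{2H^{-m-1}}{m+1}\cdot mH^{m-1}=\frac{m(m+1)}{(2m+1)H}.
\]
Integrating over $1/t<H\le t^2$ and summing over $n=t-s$, we obtain
\[
\|k_t\|_2^2=3\log t\;\bbE\Big[\frac{m_t(m_t+1)}{2m_t+1}\Big]
\sum_{n\ge t/2}\frac{q(n)}{w_t}h(n)^2.
\]
In the sum, $q(n)\le w_t$. Together with \eqref{eq:mt}, this gives for $t\ge2$
\begin{equation}\label{eq:kt}
\|k_t\|_2^2\le C\log t\cdot\ell(t)^{1/3}\cdot\frac1{t(\log t)^2\ell(t)^2}
=\frac C{t\log t\;\ell(t)^{5/3}},
\end{equation}
which is summable in $t$.

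\medskip\noindent\emph{Step 3: the chain rule.}
Fix $n\ge0$, and let $t_0>n$ be so large that $\|k_t\|_2^2\le1/2$ for $t\ge t_0$. Let $Z^-$ be
the point process of the restrictions of the storms to $(-\infty,n]$, and let
$X^+=(X_t)_{t\ge t_0}$. By the chain rule, Step~1 and Lemma~\ref{lem:fock},
\begin{equation}\label{eq:chain}
\begin{split}
I(Z^-;X^+)&=\sum_{t\ge t_0}I(Z^-;X_t\mid X_{t_0},\dots,X_{t-1})\\
&\le\sum_{t\ge t_0}I(a_t(\Psi);X_t)\le2\sum_{t\ge t_0}\|k_t\|_2^2=:J(t_0).
\end{split}
\end{equation}
By \eqref{eq:kt}, $J(t_0)\to0$ as $t_0\to\infty$.

\medskip\noindent\emph{Step 4: recovering the future.}
Let $\hat\eta(x)$ be the largest value at $x$ of a run recorded in $X^+$, or $0$ if there is
none. We have $\hat\eta(x)=\eta(x)$ unless the run of $\phi_x$ through $x$ is unrecorded. That
happens in three cases: the run starts at some $t<t_0$; or it starts at $t\ge t_0$ and
$H\le1/t$; or it starts at $t\ge t_0$ and $H>t^2$. In the second case $f(x)\le1/t$, and in the
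third $u>t^2$.

For fixed $R\ni x$, the value $z=f(x)$ is distributed according to $z^{-2}\dd z$. In the Mecke
formula, the storm is extremal at $x$ with probability $e^{-1/z}$. Also
$\int_0^{1/t}z^{-2}e^{-1/z}\dd z=e^{-t}$. Summing over $x\ge r$ therefore gives
\[
\bbP\big[\hat\eta|_{[r,\infty)}\ne\eta|_{[r,\infty)}\big]
\le\sum_{t<t_0}\bbE\big|Q_t\cap[r,\infty)\big|
+\sum_{t\ge t_0}(e^{-t}+2t^{-2})\,\bbE m_t.
\]
By \eqref{eq:mt}, the first sum tends to $0$ as $r\to\infty$. The second sum, which we call
$J'(t_0)$, tends to $0$ as $t_0\to\infty$. Pinsker's inequality $\beta\le\sqrt{I/2}$ and
\eqref{eq:chain} now give
\[
\limsup_{r\to\infty}\beta\big(\eta|_{(-\infty,n]},\eta|_{[r,\infty)}\big)
\le\sqrt{J(t_0)/2}+2J'(t_0).
\]
Letting $t_0\to\infty$ proves absolute regularity.

\medskip\noindent\emph{Step 5: strong $\beta$-mixing.}
Define $Z^+$ and $X^-$ by reflection. The process $Z^+$ determines both $\eta|_{B_n}$ and
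$X^+$. Hence
\[
I(\eta|_{B_n};X^+,X^-)\le I(Z^-;X^+)+I(Z^+;X^-)\le2J(t_0).
\]
Applying Step~4 on both sides gives
$\limsup_r\beta_r(B_n)\le\sqrt{J(t_0)}+4J'(t_0)$. Again let $t_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}[Proof of i)]
For finite $A\subset\bbZ^d$, put $\theta_C(A)=\mu(f\in\cF_C,\ \max_Af>1)$. Let
$\Lambda_n=B_n\cap\bbZ^d$. We first recall why
\begin{equation}\label{eq:zero}
\theta_C(\Lambda_n)=o(n^d).
\end{equation}
This is the known fact that conservative fields have extremal index zero \cite{Sa,Ha}. Let
$N_k(f)$ be the number of points $y\in\Lambda_k$ with $f(y)>1$. By Lemma~\ref{lem:mt} with
$\Gamma=\bbZ^d$, $N_k\to\infty$ almost everywhere on $E=\cF_C\cap\{f(0)>1\}$. For $n>k$,
stationarity gives
\[
\theta_C(\Lambda_n)=\sum_{x\in\Lambda_n}\int_{\cF_C\cap\{f(x)>1\}}\frac{\dd\mu}{N_n}
\le|\Lambda_n|\int_E\frac{\dd\mu}{N_k}+|\Lambda_n\setminus\Lambda_{n-k}|.
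\]
Letting $n\to\infty$ and then $k\to\infty$ proves \eqref{eq:zero}.

Next let $A'$ be a translate of $A$, separated from it by a distance $r$ in one coordinate.
Apply the definition of $\alpha(r)$ to the events that $\eta\le|A|$ on $A$ and on $A'$:
\[
e^{-\theta(A\cup A')/|A|}-e^{-2\theta(A)/|A|}\le\alpha(r).
\]
Since $\theta(A)\le|A|$, this gives $2\theta(A)-\theta(A\cup A')\le e^2|A|\alpha(r)$. The
left-hand side equals $\mu(\max_Af>1,\ \max_{A'}f>1)$, and it only decreases when $\mu$ is
restricted to $\cF_C$. Thus
\begin{equation}\label{eq:double}
\frac{\theta_C(A)}{|A|}-\frac{\theta_C(A\cup A')}{|A\cup A'|}\le\frac{e^2}2\alpha(r).
\end{equation}

Fix an integer $L\ge1$ and put $r_j=2^{L+\lfloor j/2\rfloor}$. Let $A_0=\{0\}\subset\bbZ$ and
\[
A_{j+1}=A_j\cup(A_j+\max A_j+r_j).
\]
Then $|A_j|=2^j$ and $\max A_j=2^j\sum_{i<j}2^{-i-1}r_i\le2^{j+L+1}$. One passes from $A_j^d$
to $A_{j+1}^d$ by $d$ doublings, each with gap $r_j$. Summing \eqref{eq:double} over all these
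doublings, we get
\[
p_C-2^{-jd}\theta_C(A_j^d)\le de^2\sum_{k\ge L}\alpha(2^k).
\]
By \eqref{eq:zero}, $2^{-jd}\theta_C(A_j^d)\to0$ as $j\to\infty$. Since $\alpha$ is
non-increasing, the hypothesis is equivalent to $\sum_k\alpha(2^k)<\infty$. Letting
$L\to\infty$ gives $p_C=0$, and \eqref{eq:DK1} completes the proof.
\end{proof}

\begin{proof}[Proof of ii)]
Start with $\cX=\bbZ$. Use the sequence of Section~\ref{sec:renewal} with
$\eps_n=\min(\frac12\omega(n^2),\frac14)$. Cauchy condensation shows that
$\sum_n\eps_n/n=\infty$. Let $F,G\ge0$ be functions of $R\cap(-\infty,0]$ and
$R\cap[r,\infty)$, respectively, with unit norm in $L^2(\kappa)$. We claim that
\begin{equation}\label{eq:rho}
\int FG\,\dd\kappa\le\rho_r:=2\pi\sup_{n>\sqrt r}\eps_n+Ce^{-cr^{1/4}}.
\end{equation}

For $0\le t<r$, let $t-i\le t<t+j$ be consecutive points of $R$, and put $D_t=i+j$. The pair
$(i,j)$ has weight $h(i+j)q(i+j)$, with marginal weights $q(i+1)$ and $q(j)$. Given $(i,j)$,
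the variables $F$ and $G$ are independent. Their conditional means $F_i$ and $G_j$ depend only
on $i$ and on $j$, respectively. By Jensen's inequality, the sequences
$x_i=F_i\sqrt{q(i+1)}$ and $y_j=G_j\sqrt{q(j)}$ have $\ell^2$-norm at most $1$. Since
$q(i+j)\le\sqrt{q(i+1)q(j)}$, Hilbert's inequality gives
\[
\int FG\,1_{\{D_t>\sqrt r\}}\dd\kappa
\le\sup_{n>\sqrt r}\eps_n\sum_{i\ge0,\,j\ge1}\frac{x_iy_j}{i+j}
\le\pi\sup_{n>\sqrt r}\eps_n.
\]
Let $N=|R\cap[1,r-1]|$. At most $(N+1)\sqrt r$ values of $t$ satisfy $D_t\le\sqrt r$. Therefore
\[
1\le\frac2r\sum_{t=0}^{r-1}1_{\{D_t>\sqrt r\}}+1_{\{N+1\ge\sqrt r/2\}}.
\]
Given $R\cap(-\infty,0]$, the event $\{N\ge k\}$ has probability at most $(1-q(r))^{k-1}$. As
$q(r)\ge cr^{-1/4}$, the Cauchy--Schwarz inequality gives
\[
\int FG\,1_{\{N+1\ge\sqrt r/2\}}\dd\kappa\le Ce^{-cr^{1/4}}.
\]
The last three displays prove \eqref{eq:rho}.

Now apply Lemma~\ref{lem:fock} to $a=(u,f|_{(-\infty,0]})$ and $b=(u,f|_{[r,\infty)})$. Average
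over $\xi$, use \eqref{eq:rho} for each fixed $u$, and apply the Cauchy--Schwarz inequality in
$u$. This gives $\|K\|\le\rho_r$. An indicator has variance at most $1/4$, so
\[
\alpha(r)\le\rho_r/4\le\omega(r)+Ce^{-cr^{1/4}}.
\]

On $\bbZ^d$, put independent copies of this sequence on the lines parallel to the first axis.
Each storm then carries the label of its line. On $\bbR^d$, replace each such storm $f$ by
\[
x\mapsto\sum_{n\in\bbZ^d}f(n)\,\zeta(x-n-V).
\]
Here $\zeta$ is a continuous probability density vanishing outside $(-\frac12,\frac12)^d$, and
$V$ is an independent mark of the storm, uniform on $[0,1)^d$. Both fields are stationary and
purely conservative, with standard margins and continuous paths.

Let $r\ge2$. The half-spaces $\{x_i\le0\}$ and $\{x_i\ge r\}$ involve only the values $f(n)$
with $n_i\le0$ and $n_i\ge r-1$, respectively. For $i\ne1$, no storm meets both, so the two
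restrictions are independent. For $i=1$, include the label and $V$ in both $a$ and $b$, and
treat them like $u$. This gives $\alpha(r)\le\rho_{r-1}/4$. Finally, an integer
$n>\sqrt{r-1}$ satisfies $n^2\ge r$, so the same bound follows. The case $r=1$ is covered by
increasing $C$.
\end{proof}

\end{document}
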